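\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Without Uniform Smoothness:\\
Spectral Sparsification of Submodular Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hypergraphs with symmetric submodular splitting functions have nearly linear
cut sparsifiers. We ask whether they also have nearly linear spectral
sparsifiers, which must preserve
\[
  Q(x)=\sum_e F_e(x)^2\qquad\text{for all }x\in\R^n,
\]
where $F_e$ is the Lov\'asz extension of the splitting function of $e$.
Known nearly linear bounds for sums of squared norms rely on uniform
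smoothness, which fails for standard splitting functions such as
$\min\{|S|,|e\setminus S|\}$. The best bound for them was
$\widetilde O(n^{3/2}/\eps^2)$.

We prove that $\widetilde O(n/\eps^2)$ hyperedges suffice whenever the
splitting functions are cardinality-based, whatever the sizes and weights of
the hyperedges. The same bound holds for sums of squares of arbitrary
symmetric norms applied to subsets of the coordinates.

In contrast, general symmetric submodular functions can require
$\Omega(n^{3/2})$ hyperedges for a small constant error, which is tight up to
logarithmic factors. Jambulapati, Lee, Liu, and Sidford asked whether their
smoothness assumption can be dropped. For submodular hypergraphs, it can be
dropped in the cardinality-based case and cannot be dropped in general.
\end{abstract}

\section{Introduction}

Every hypergraph has a spectral sparsifier of nearly linear
size~\cite{KKTY,Lee,JLS}. That theorem charges a hyperedge the same amount
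however it is cut. Clustering applications often use a charge that depends
on the split~\cite{LM,VBK}. In a \emph{symmetric submodular hypergraph} on
$V=[n]$, each hyperedge $e$ carries a nonnegative submodular \emph{splitting
function} $f_e$ with $f_e(\varnothing)=0$ and $f_e(S)=f_e(e\setminus S)$.
Parallel hyperedges are allowed. The Lov\'asz extension
\[
  F_e(x):=\int_{\R}f_e(\{v\in e:x_v>t\})\,dt
\]
is a seminorm~\cite{Lovasz}, and the \emph{energy} of a potential
$x\in\R^V$ is $Q(x):=\sum_eF_e(x)^2$. This is the energy of the submodular
Laplacian~\cite{LM,Yoshida19}, and it is the regularizer in quadratic
decomposable submodular minimization~\cite{LHM}. A
\emph{$(1\pm\eps)$-spectral sparsifier} is a vector of weights $w_e\ge0$
such that
\begin{equation}\label{eq:sparsifier}
  (1-\eps)Q(x)\le\sum_ew_eF_e(x)^2\le(1+\eps)Q(x)\qquad\forall x\in\R^V.
\end{equation}
Its size is the number of nonzero weights.

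Jambulapati, Lee, Liu, and Sidford~\cite{JLLS} showed that every sum of
seminorms has a sparsifier of size $\widetilde O(n/\eps^2)$. This settles
the unsquared problem, and hence cut sparsification. For sums of squares,
they obtained the same size when $\sqrt Q$ is close to a $2$-uniformly
smooth norm, and size $\widetilde O(n^{3/2}/\eps^2)$ in general
\cite[Theorems~1.3 and~1.7]{JLLS}. They left open whether the smoothness
assumption can be removed.

The assumption excludes some of the most common splitting functions. Call
$f_e$ \emph{cardinality-based} if $f_e(S)=g_e(|S|)$. Submodularity then says
that $g_e$ is concave~\cite{VBK}. Three examples, for $|e|=r$, are
\[
\begin{array}{lll}
 \text{Name}&g_e(z)&F_e(x)\\[2pt]
 \text{all-or-nothing}&\min\{z,r-z,1\}&\max_{v\in e}x_v-\min_{v\in e}x_v\\
 \text{capped}&\min\{z,r-z,k\}&
   \text{sum of the $k$ largest values minus the $k$ smallest}\\
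 \text{small-side}&\min\{z,r-z\}&\min_{c}\sum_{v\in e}|x_v-c|.
\end{array}
\]
The first seminorm is an $\ell_\infty$ norm of few linear forms, so it is
close to a smooth norm. The last behaves like $\ell_1^r$, and the bounds
of~\cite{JLLS} give only $\widetilde O(n\min\{r,\sqrt n\}/\eps^2)$ for it.

We remove this polynomial loss for all cardinality-based functions, and we
show that it is unavoidable for general symmetric submodular functions.

\subsection{Our results}

We state two upper bounds and a lower bound. All splitting functions in this
paper are symmetric, and $\widetilde O$ hides polylogarithmic factors.

\paragraph{Cardinality-based hypergraphs: nearly linear size.}
In the first theorem a hyperedge may contain a vertex several times, and
$|S|$ counts multiplicity. This covers integer edge-dependent vertex
weights~\cite{ZS}. The \emph{rank} $r$ is the largest size of a hyperedge,
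again with multiplicity. Without repetitions, $r\le n$.

\begin{theorem}[Cardinality-based hypergraphs]\label{thm:main}
For $0<\eps\le1/2$, every cardinality-based symmetric submodular hypergraph
with $n$ vertices and rank $r$ has a $(1\pm\eps)$-spectral sparsifier of size
\[
  O\bigl(n\eps^{-2}\log^{14}(nr/\eps)\bigr).
\]
\end{theorem}

The functions $g_e$ may differ from one hyperedge to another, and the bound
does not depend on their magnitudes.

\paragraph{Symmetric norms on subsets of coordinates.}
A norm is \emph{symmetric} if it is invariant under permutations and sign
changes of the coordinates. Examples are $\ell_p$, top-$k$, ordered weighted
$\ell_1$, and Orlicz norms.

\begin{theorem}[Sums of squared symmetric norms]\label{thm:norms}
Let $S_1,\dots,S_m\subseteq[n]$, let $N_i$ be a symmetric norm on
$\R^{S_i}$, and let $0<\eps\le1/2$. There are weights $w_i\ge0$, of which
$O(n\eps^{-2}\log^{18}(n/\eps))$ are nonzero, such that
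\[
  \Bigl|\sum_i(w_i-1)N_i(y|_{S_i})^2\Bigr|\le\eps\sum_iN_i(y|_{S_i})^2
  \qquad\forall y\in\R^n.
\]
\end{theorem}

\paragraph{General splitting functions: a separation from cuts.}
The hypothesis in Theorem~\ref{thm:main} cannot be weakened to symmetry and
submodularity alone.

\begin{theorem}[General symmetric submodular hypergraphs]\label{thm:lower}
For every sufficiently large $n$, there is a symmetric submodular hypergraph
on $n$ vertices for which every $(1\pm1/300)$-spectral sparsifier has size
$\Omega(n^{3/2})$.
\end{theorem}

Together with the upper bound of~\cite{JLLS}, this determines the worst-case
size up to logarithmic factors. The same hypergraphs have nearly linear cut
sparsifiers.

Our upper bounds are existential, and we do not give a polynomial-time
construction. We have not optimized the powers of the logarithm.

\subsection{Technical overview}

We explain the upper bound first and then the lower bound.

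\paragraph{Reduction to a covering bound.}
Given $m$ hyperedges, we choose an ellipsoid containing $\{Q\le1\}$ on which
half of the seminorms are at most $\sigma=\sqrt{2n/m}$. We give these
hyperedges random signs, delete the negative ones, and double the positive
ones. Chaining bounds the error by $\widetilde O(\sigma)$, provided that the
vectors $(F_e(x))_e$ with $Q(x)\le1$ have an $\ell_\infty$ cover of radius
$\eta$ and logarithmic size $\widetilde O(\sigma^2/\eta^2)$.

For all-or-nothing splitting, such a cover comes from the dual Sudakov
inequality, because $F_e$ is a maximum of few linear forms. The small-side
seminorm is a maximum of exponentially many, and that argument loses a
factor of $r$.

\paragraph{Quadratic statistics.}
We use instead the fact that Lipschitz functions of a potential have
controlled energy. The sum $\sum_{u,v\in e}|x_u-x_v|$ is an integral over
$\omega$ of the clique Laplacian form of $e$, evaluated at $\cos(\omega x)$
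and $\sin(\omega x)$. Both vectors have energy at most $\omega^2Q(x)$. Both
are also bounded, so the gradient of the form at either vector is a linear
functional dominated by a multiple of $F_e$. These two facts are exactly what
the matrix Khintchine inequality needs in order to control a signed sum of
the forms.

\paragraph{From statistics to the seminorm.}
We apply this argument to $x$ clipped to each dyadic interval of values.
For a capped function, the gradient bound has the right strength only when
few vertices of $e$ lie away from the majority. Our statistics are therefore
\emph{partial} functions, and we cover them with a theorem on partial concept
classes. The quadratic statistic also loses information when $e$ is split
almost evenly. In that range we recover the mean of $x$ on $e$ from a linear
identity.

We never have to decide from a cover point which statistics are defined. We
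only compare two potentials in the same cell. The real line splits into
$O(\log r)$ intervals, on each of which one statistic is defined for both
potentials. Monotonicity of the level sets then converts close statistics
into close values of $F_e$.

\paragraph{The lower bound.}
On each line of a projective plane we place $\Theta(\sqrt n)$ submodular
functions. Any chosen subfamily can be raised by a constant factor by a
suitable half of the line. Every other line meets this half in at most one
point. After squaring, all those lines together contribute only as much as
the chosen line does. A sparsifier must therefore keep many functions on
every line.

\subsection{Relation to previous work}

We describe the closest results and the origins of the tools we use.

Soma and Yoshida~\cite{SY} introduced spectral hypergraph sparsification.
Nearly linear bounds for all-or-nothing splitting are due to Kapralov,
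Krauthgamer, Tardos, and Yoshida~\cite{KKTY}, Lee~\cite{Lee}, and
Jambulapati, Liu, and Sidford~\cite{JLS}; see~\cite{LZ} for recent work on
the dependence on the rank. The closest work is~\cite{JLLS}, which also
treats sums of squared $\ell_p$ norms with $p\ge2$. Kenneth and
Krauthgamer~\cite{KK} ask which families of splitting functions have nearly
linear cut sparsifiers, and we address the spectral version of that question.

Our ellipsoid is the determinant maximizer used in~\cite{Lee,JLS,JLLS}.
Repeated halving is classical in the embedding of subspaces of $L_p$.
Yoshida~\cite{Yoshida26} clips a potential to the nodes of a binary tree of
value intervals and sums the energies by depth, in order to sparsify
tournaments. We use this device with dyadic intervals. The last step of our
lower bound, which compares potentials that only the omitted terms
distinguish, adapts his argument for Eulerian digraphs.

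The bound on partial concept classes is due to Alon, Hanneke, Holzman, and
Moran~\cite{AHHM}. Bounding a shattering dimension by Rademacher complexity
is standard~\cite{SST}. Our normalization of a random matrix in
Lemma~\ref{lem:quadratic} resembles that of Hsieh, Kothari, and
Mohanty~\cite{HKM}. Perturbing the cut function of a clique while preserving
submodularity goes back to Feige, Mirrokni, and Vondr\'ak~\cite{FMV}.

\subsection{Organization}

Section~\ref{sec:energy} collects properties of the energy and chooses the
ellipsoid. Section~\ref{sec:sparsify} states the covering bound and deduces
Theorems~\ref{thm:main} and~\ref{thm:norms}. Section~\ref{sec:cover} proves
the covering bound, and Section~\ref{sec:lower} proves
Theorem~\ref{thm:lower}. The appendix contains two probabilistic lemmas.

\section{Cardinality-Based Energies and Leverage Scores}\label{sec:energy}

This section sets up the notation for the upper bounds. The letter $C$
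denotes a universal constant whose value may change between occurrences.

\subsection{Profiles and level sets}

We first record how the energy behaves under transformations of the values.

A hyperedge $e$ is a list of $r_e$ vertices, where $2\le r_e\le r$. We call
its positions \emph{slots} and write $x_i$, $i\in e$, for the value of $x$ in
slot $i$. A \emph{profile} of $e$ is a concave function
$g:[0,r_e]\to\R_{\ge0}$ that is linear between consecutive integers and
satisfies $g(0)=0$ and $g(z)=g(r_e-z)$. Thus $g$ is nondecreasing on
$[0,r_e/2]$, and $g(z)/z$ is nonincreasing. For given $e$ and $x$, put
\[
  z(t):=|\{i\in e:x_i>t\}|,\qquad \zeta(t):=\min\{z(t),r_e-z(t)\},\qquad
  F_{e,g}(x):=\int_\R g(\zeta(t))\,dt.
\]
Each hyperedge has its own profile $g_e$, and $F_e=F_{e,g_e}$. We discard
zero profiles, so $g_e(1)>0$. The function $\sqrt Q$ is a seminorm, and it is
invariant under adding a constant to all coordinates.

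For a nondecreasing Lipschitz function $\theta$, applied coordinatewise,
summing over the gaps between consecutive values of $x$ gives
\begin{equation}\label{eq:change}
  F_{e,g}(\theta(x))=\int_\R\theta'(t)\,g(\zeta(t))\,dt.
\end{equation}
For an interval $K=[\alpha,\beta)$, let $x^K$ be $x$ with each value clipped
to $[\alpha,\beta]$. Products of vectors are coordinatewise.

\begin{lemma}[Transformations of a potential]\label{lem:transform}
\leavevmode
\begin{enumerate}
\item[(a)] For pairwise disjoint intervals $K$, we have
$\sum_KQ(x^K)\le Q(x)$.
\item[(b)] If $\theta$ is $\lambda$-Lipschitz, then
$Q(\theta(x))\le\lambda^2Q(x)$.
\item[(c)] If $\phi,\psi\in[0,1]^V$, then
$\sqrt{Q(\phi\psi)}\le2\bigl(\sqrt{Q(\phi)}+\sqrt{Q(\psi)}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:change}, $\sum_KF_e(x^K)\le F_e(x)$, and squaring gives (a).
For (b), write $\theta=\theta_1-\theta_2$ with $\theta_1,\theta_2$
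nondecreasing and $\theta_1'+\theta_2'=|\theta'|$. Then apply the triangle
inequality and \eqref{eq:change}. For (c), use
$4\phi\psi=(\phi+\psi)^2-(\phi-\psi)^2$ and apply (b) to $t\mapsto t^2$,
which is $4$-Lipschitz on the relevant ranges.
\end{proof}

\subsection{An ellipsoid and the functionals that it controls}

We next choose a quadratic form below $Q$ and identify linear functionals of
small dual norm.

Let $\mathcal B_e:=\{a:\langle a,x\rangle\le F_e(x)\ \forall x\}$. This is a
compact symmetric convex set, and
$F_e(x)=\max_{a\in\mathcal B_e}\langle a,x\rangle$. Let $U$ be the span of
all the sets $\mathcal B_e$.

\begin{lemma}[Leverage scores]\label{lem:ellipsoid}
There is a positive semidefinite matrix $W$ with range $U$ such that
$x^\top Wx\le Q(x)$ for all $x$ and
\[
  \sum_e\tau_e\le n,\qquad\text{where }
  \tau_e:=\max_{a\in\mathcal B_e}a^\top W^\dagger a.
\]
\end{lemma}

\begin{proof}
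Choose $M_e\in\operatorname{conv}\{aa^\top:a\in\mathcal B_e\}$ to maximize
the determinant of $W=\sum_eM_e$ on $U$. The maximum is positive, and
$x^\top M_ex\le F_e(x)^2$. Moving $M_e$ toward $aa^\top$ cannot increase the
determinant, so $a^\top W^\dagger a\le\operatorname{tr}(W^\dagger M_e)$ for
every $a\in\mathcal B_e$. Summing over $e$ gives $\sum_e\tau_e\le\dim U$.
\end{proof}

Write $\|x\|_W:=(x^\top Wx)^{1/2}$ and $\|a\|_*:=(a^\top W^\dagger a)^{1/2}$.
Suppose that there are $m\ge2n$ hyperedges, and put
\[
  \sigma:=\sqrt{2n/m}\le1,\qquad L:=\log(2mr).
\]
Call $e$ \emph{light} if $\tau_e\le\sigma^2$. At least $m/2$ hyperedges are
light, and each of them satisfies
\begin{equation}\label{eq:light}
  F_e(x)\le\sigma\sqrt{Q(x)}\qquad\forall x.
\end{equation}

Let $A_e$ be the symmetric matrix defined by
\[
  \langle A_ew,x\rangle=\sum_{i\in e}(w_i-\bar w)x_i,
  \qquad\text{so that}\qquad
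  w^\top A_ew=\frac1{r_e}\sum_{i<j\in e}(w_i-w_j)^2.
\]
Here $\bar w$ is the average of $w$ over the slots of $e$. The \emph{levels}
of $e$ are the numbers $Z=2^{-j}r_e$ with $j\ge1$ and $Z\ge1$. For a level
$Z$, put $\kappa_{e,Z}:=g_e(Z)/Z$. The properties of a profile give
\begin{equation}\label{eq:kappa}
  \kappa_{e,Z}\min\{\zeta,Z\}\le g_e(\zeta)\qquad(0\le\zeta\le r_e/2).
\end{equation}
A vector is \emph{$Z$-regular on $e$} if it is constant on all but at most
$Z$ slots of $e$, or if $Z=r_e/2$.

\begin{lemma}[Gradients at bounded vectors]\label{lem:gradient}
If $w\in[-1,1]^V$ is $Z$-regular on $e$, then
$\frac12\kappa_{e,Z}A_ew\in\mathcal B_e$. In particular, the range of $A_e$
lies in $U$, and $\|\kappa_{e,Z}A_ew\|_*\le2\sigma$ when $e$ is light.
\end{lemma}

\begin{proof}
The numbers $a_i=w_i-\bar w$ sum to zero, so
\[
  \langle A_ew,x\rangle=\int_\R\sum_{i\in e:\,x_i>t}a_i\,dt.
\]
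Since $|a_i|\le2$, the inner sum has absolute value at most $2\zeta(t)$. If
$w$ equals $c$ outside at most $Z$ slots, then
$\sum_i|a_i|\le2\sum_i|w_i-c|\le4Z$, so the inner sum is also at most $2Z$ in
absolute value. If $Z=r_e/2$, this last bound follows from $\zeta\le Z$. Now
apply \eqref{eq:kappa} and integrate. The statement about the range is the
case $Z=r_e/2$.
\end{proof}

\section{Sparsification from a Covering Bound}\label{sec:sparsify}

This section states the covering bound and derives both upper bounds from it.

To treat the two theorems together, give each hyperedge a nonempty family
$\mathcal G_e$ of profiles with $g\le g_e$ for all $g\in\mathcal G_e$, and put
\[
  \Phi_e:=\sup_{g\in\mathcal G_e}F_{e,g}\le F_e.
\]
Theorem~\ref{thm:main} is the case $\mathcal G_e=\{g_e\}$.

\subsection{A covering bound for one range of weights}

The covering bound concerns light hyperedges of comparable weight. Put
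$\eta_{\min}:=(2mr)^{-3}$.

\begin{theorem}[Covering bound]\label{thm:cover}
Let $\mathcal C$ be the set of light hyperedges with $1\le g_e(1)<2$, and let
$\eta_{\min}\le\eta\le\sigma$. The set $\{x:Q(x)\le1\}$ has a partition into
at most $\exp(CL^6\sigma^2/\eta^2)$ cells such that any $x,x'$ in one cell
satisfy
\[
  |F_{e,g}(x)-F_{e,g}(x')|\le CL^2\eta
\]
for every $e\in\mathcal C$ and every profile $g\le g_e$.
\end{theorem}

The proof is given in Section~\ref{sec:cover}.

\subsection{Signing the light hyperedges}

We apply chaining to each range of weights and then combine the ranges.

\begin{lemma}[A signing with small error]\label{lem:sign}
There are signs $\xi_e\in\{-1,1\}$ such that
\[
  \Bigl|\sum_{e\text{ light}}\xi_e\Phi_e(x)^2\Bigr|\le C\sigma L^7Q(x)
  \qquad\forall x.
\]
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, let $E_j$ be the set of light hyperedges with
$2^j\le g_e(1)<2^{j+1}$. At most $m$ of these sets are nonempty. Let $T$ be
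the set of all vectors $(\Phi_e(x))_{e\in E_j}$, padded with zeros, where $j$
is arbitrary and $Q(x)\le1$. Every $p\in T$ has $\|p\|_2\le1$ and
$\|p\|_\infty\le\sigma$.

Multiplying all profiles by $2^{-j}$ and $W$ by $4^{-j}$ changes neither the
scores $\tau_e$ nor the set $T$. Hence Theorem~\ref{thm:cover} applies to
every $E_j$. Let $\eta_i=2^{-i}\sigma$ for $0\le i\le k$, where
$\eta_{\min}\le\eta_k<2\eta_{\min}$, so that $k=O(L)$. We obtain maps
$\pi_i:T\to T$ with
\[
  \|p-\pi_i(p)\|_\infty\le CL^2\eta_i,\qquad
  \log|\pi_i(T)|\le CL^6\sigma^2/\eta_i^2.
\]
The second bound absorbs a factor $m$ for the choice of $j$. Put
$\pi_{-1}=0$.

For $p,q$ in the Euclidean unit ball,
$\|p^2-q^2\|_2\le2\|p-q\|_\infty$. For independent uniform signs, the
maximal inequality for finitely many subgaussian variables therefore gives
\[
  \E\sup_{p\in T}|\langle\xi,\pi_i(p)^2-\pi_{i-1}(p)^2\rangle|
  \le CL^2\eta_i\cdot L^3\sigma/\eta_i=C\sigma L^5.
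\]
The remainder satisfies
$|\langle\xi,p^2-\pi_k(p)^2\rangle|\le C\sqrt m\,L^2\eta_k\le C\sigma L^2$.
Sum over $i$ and fix signs that attain the expected bound. By homogeneity,
\begin{equation}\label{eq:oneclass}
  \Bigl|\sum_{e\in E_j}\xi_e\Phi_e(x)^2\Bigr|\le C\sigma L^6Q(x)
  \qquad\text{for all $j$ and $x$}.
\end{equation}

It remains to sum over $j$. We may assume $Q(x)=1$. Put $P=(2mr)^4$, and
consider the gaps between consecutive values of $x$. Obtain $x^{(j)}$ by
keeping the gaps of length in $[2^{-j}/P,2^{-j}]$ and collapsing all other
gaps to length zero.

A hyperedge $e\in E_j$ has no slots on opposite sides of a gap longer than
$2^{-j}$, since $F_e(x)\le1$ and $g_e(1)\ge2^j$. Also $g_e\le2^jr$. Thus
\eqref{eq:change} gives
\[
  0\le\Phi_e(x)-\Phi_e(x^{(j)})\le rn/P.
\]
Replacing $x$ by $x^{(j)}$ in the terms of $E_j$, for every $j$, changes the
signed sum by at most $2mrn/P\le\sigma$ in total.

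Each gap is kept for $O(L)$ values of $j$. So every hyperedge $e$ satisfies
$\sum_jF_e(x^{(j)})\le CLF_e(x)$, as well as $F_e(x^{(j)})\le F_e(x)$.
Consequently $\sum_jQ(x^{(j)})\le CL$. Apply \eqref{eq:oneclass} to
$x^{(j)}$ and sum over $j$.
\end{proof}

\subsection{Proofs of the upper bounds}

Repeated use of Lemma~\ref{lem:sign} gives a sparsifier whenever $\Phi_e$ is
comparable to $F_e$.

\begin{proposition}[Repeated halving]\label{prop:halve}
Suppose that $\Lambda\ge1$ and $F_e\le\Lambda\Phi_e$ for every $e$. For
$0<\eps\le1/2$, the sum $\sum_e\Phi_e^2$ is approximated within a factor of
$1\pm\eps$ by a nonnegative reweighting with
$O(\Lambda^4n\eps^{-2}\log^{14}(\Lambda nr/\eps))$ terms.
\end{proposition}

\begin{proof}
Let $m_0=C_0\Lambda^4n\eps^{-2}\log^{14}(\Lambda nr/\eps)$ with $C_0$ large.
While there are $m>m_0$ hyperedges, take the signs from
Lemma~\ref{lem:sign}. After negating them if necessary, at least half are
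negative. Delete the negative hyperedges, and multiply all profiles of the
positive ones by $\sqrt2$.

At most $3m/4$ hyperedges remain, and the hypothesis still holds. The
relative change in $\sum_e\Phi_e^2$ is at most
\[
  \delta(m):=C\Lambda^2\sqrt{n/m}\,\log^7(2mr).
\]
For $m\ge m_0$ we have $\delta(m)\le C\delta(m_0)(m_0/m)^{1/4}$. Since $m$
decreases geometrically, the errors sum to at most $C\delta(m_0)$. This is at
most $\eps/2$ for large $C_0$, so the product of the error factors lies in
$[1-\eps,1+\eps]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:halve} with $\mathcal G_e=\{g_e\}$ and
$\Lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
Add a vertex $0$. For a norm $N$ on $\R^S$ with $|S|=d\ge1$, let $e$ consist
of $S$ and $d$ copies of the vertex $0$. For each vector
$a_1\ge\dots\ge a_d\ge0$ in the dual unit ball of $N$, let $g_a$ be the
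profile with $g_a(z)=a_1+\dots+a_z$ for $0\le z\le d$. Let $\mathcal G_e$ be
the family of these profiles.

Given $y\in\R^n$, put $x_0=0$ and $x_v=|y_v|$ for $v\in[n]$. Then
$F_{e,g_a}(x)$ is the inner product of $a$ with the decreasing rearrangement
of $(|y_v|)_{v\in S}$. Duality and the rearrangement inequality give
$\Phi_e(x)=N(y|_S)$.

Let $\varphi=\sup_ag_a$, and let $g_e$ be the least concave majorant of the
values of $\varphi$ at the integers. For an integer $1\le k\le d$, every
$g_a$ lies below the affine function $z\mapsto\varphi(k)(1+z/k)$. Hence
$g_e(k)\le2\varphi(k)$. Similarly $g_e(z)\le z\varphi(1)$, so $g_e$ is a
profile. Summing over the powers of two $k\le d$, we obtain for every
potential
\[
  F_e(x)\le\sum_k2g_e(k)\,|\{t:\zeta(t)\ge k\}|
  \le4\sum_k\varphi(k)\,|\{t:\zeta(t)\ge k\}|
  \le4\log_2(2d)\,\Phi_e(x).
\]
Apply Proposition~\ref{prop:halve} with $r\le2n$ and $\Lambda=4\log_2(2n)$.
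\end{proof}

\section{Covering the Unit Ball by Partial Statistics}\label{sec:cover}

This section proves Theorem~\ref{thm:cover}. We define two statistics of a
clipped potential, bound their Rademacher averages, build the partition, and
compare two potentials in one cell. Fix $\eta$ and $\mathcal C$ as in the
theorem. For $e\in\mathcal C$, note that $\kappa_{e,Z}<2$.

\subsection{Two statistics on an interval of values}

The first statistic is used when $e$ is split unevenly, and the second when
it is split almost evenly.

Fix $K=[\alpha,\beta)\subseteq[0,2n)$ and $y\in[\alpha,\beta]^V$. For
$e\in\mathcal C$ and a level $Z$ of $e$, the \emph{difference statistic} is
\[
  G_{e,Z}(y):=\frac{\kappa_{e,Z}}{r_e}\sum_{i<j\in e}|y_i-y_j|.
\]
It is defined only when $y$ is $Z$-regular on $e$. The \emph{mean statistic}
is
\[
  M_e(y):=\kappa_{e,r_e/2}\sum_{i\in e}(y_i-\alpha).
\]
It is defined only when at least $r_e/16$ slots have value $\alpha$ and at
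least $r_e/16$ slots have value $\beta$. There are at most $mr$ statistics,
all with values in $[0,4rn]$. In terms of the counts $z,\zeta$ of $x$,
\begin{equation}\label{eq:integrals}
  G_{e,Z}(x^K)=\kappa_{e,Z}\int_K\frac{\zeta(r_e-\zeta)}{r_e}\,dt,
  \qquad
  M_e(x^K)=\kappa_{e,r_e/2}\int_Kz\,dt.
\end{equation}

Every statistic $h$ of $e$ satisfies
\begin{equation}\label{eq:small}
  0\le h(y)\le16F_e(y)\qquad\text{whenever it is defined}.
\end{equation}
For $G_{e,Z}$, regularity gives $\zeta\le Z$, and we apply \eqref{eq:kappa}.
For $M_e$, we have $M_e(y)\le2g_e(r_e/2)|K|$. Moreover $\zeta\ge r_e/16$ on
$K$, so $F_e(y)\ge g_e(r_e/2)|K|/8$.

\subsection{Rademacher averages of the statistics}

The next lemma is the step that replaces uniform smoothness.

For an integer $d\ge1$, put $R:=\eta\sqrt d/\sigma$ and
\[
  \mathcal Y_{K,d}:=\{y\in[\alpha,\beta]^V:Q(y)\le R^2\}.
\]

\begin{lemma}[Signed sums of statistics]\label{lem:rademacher}
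Let $I$ be a set of statistics, and let $\mathcal Y$ be the set of
$y\in\mathcal Y_{K,d}$ on which all of them are defined. If
$\mathcal Y\ne\varnothing$, then for independent uniform signs,
\[
  \E\sup_{y\in\mathcal Y}\sum_{h\in I}\xi_hh(y)\le CL^{3/2}\eta\sqrt{d|I|}.
\]
\end{lemma}

\begin{proof}
It suffices to treat the two types separately.

\paragraph{Difference statistics.}
The identity $\int_0^\infty(1-\cos\omega t)\,\omega^{-2}d\omega=\pi|t|/2$
gives
\begin{equation}\label{eq:fourier}
  G_{e,Z}(y)=\frac{\kappa_{e,Z}}\pi\int_0^\infty
  \bigl(c_\omega^\top A_ec_\omega+s_\omega^\top A_es_\omega\bigr)
  \frac{d\omega}{\omega^2},
\end{equation}
where $c_\omega=\cos(\omega y)$ and $s_\omega=\sin(\omega y)$. Fix $\omega$,
and let $w$ be one of these two vectors. It lies in $[-1,1]^V$ and is
$Z$-regular on $e$ for every $G_{e,Z}\in I$. Lemmas~\ref{lem:transform}(b)
and~\ref{lem:gradient} give
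\[
  \|w\|_W\le\omega R,\qquad\|\kappa_{e,Z}A_ew\|_*\le2\sigma.
\]
Apply Lemma~\ref{lem:quadratic} to the vectors $W^{1/2}w$ and the matrices
$\kappa_{e,Z}(W^\dagger)^{1/2}A_e(W^\dagger)^{1/2}$. Since the range of $A_e$
lies in $U$, we get
\[
  \E\sup_{y\in\mathcal Y}
  \Bigl|\sum_{G_{e,Z}\in I}\xi_{e,Z}\,\kappa_{e,Z}\,w^\top A_ew\Bigr|
  \le C\sqrt L\,\omega R\sigma\sqrt{|I|}
  =C\sqrt L\,\omega\eta\sqrt{d|I|}.
\]
Put $P=(2mr)^7$. Integrating against $\omega^{-2}d\omega$ over $[1/P,P]$
gives the claimed bound for this part of \eqref{eq:fourier}.

For the other frequencies, each pair of slots has
$|e^{\mathrm i\omega y_i}-e^{\mathrm i\omega y_j}|^2\le\min\{4,4n^2\omega^2\}$.
These frequencies therefore contribute at most $Crn^2/P$ to one statistic.
Their total over the at most $mr$ statistics is at most $C\eta_{\min}$.

\paragraph{Mean statistics.}
For $y\in\mathcal Y$, put $\phi=(y-\alpha\one)/|K|\in[0,1]^V$. Fix one member
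of $\mathcal Y$, independently of the signs, and let $\psi$ be its normalized
vector. For $M_e\in I$, let $\mu_e$ and $v_e$ be the mean and variance of
$\psi$ over the slots of $e$. Since $M_e$ is defined at this member,
\[
  v_e\ge\frac{\mu_e^2+(1-\mu_e)^2}{16}\ge\frac1{32}.
\]
Expanding the definition of $A_e$ gives
\begin{equation}\label{eq:mean}
  v_e\sum_{i\in e}\phi_i
  =\langle A_e\psi,\psi\phi\rangle
   +\langle\mu_eA_e\psi-A_e(\psi^2),\phi\rangle.
\end{equation}
Indeed, the coefficient of $\phi_i$ on the right is
$(\psi_i-\mu_e)(\psi_i+\mu_e)-(\psi_i^2-v_e-\mu_e^2)=v_e$. Consequently
\[
  M_e(y)=|K|\bigl(\langle a_e,\psi\phi\rangle+\langle b_e,\phi\rangle\bigr),
\]
where $a_e,b_e\in U$ do not depend on $y$. Lemma~\ref{lem:gradient} with
$Z=r_e/2$ gives $\|a_e\|_*,\|b_e\|_*\le C\sigma$.
Lemma~\ref{lem:transform}(c) gives $\|\phi\|_W,\|\psi\phi\|_W\le4R/|K|$. The
expected supremum is therefore at most
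\[
  4R\,\E\Bigl(\Bigl\|\sum_e\xi_ea_e\Bigr\|_*+\Bigl\|\sum_e\xi_eb_e\Bigr\|_*\Bigr)
  \le CR\sigma\sqrt{|I|}=C\eta\sqrt{d|I|}.\qedhere
\]
\end{proof}

\subsection{Constructing the partition}

We combine the partitions for all dyadic intervals, giving each interval a
budget proportional to its energy.

Let $Q(x)\le1$. By \eqref{eq:light}, no $e\in\mathcal C$ has slots on
opposite sides of a gap of length greater than one between consecutive
values of $x$. Shorten all such gaps to length one. By \eqref{eq:change},
this does not increase $Q$, and it preserves $F_{e,g}$ for $e\in\mathcal C$.
After a translation, we may thus assume $x\in[0,n-1]^V$.

Choose a power of two $H\in[n,2n)$, and let $\delta_0$ be the largest power
of two not exceeding $(2mr)^{-4}$. Let $\mathcal K$ be the family of
half-open dyadic subintervals of $[0,H)$ of length at least $\delta_0$. It
has $O(L)$ generations, and $\log|\mathcal K|=O(L)$.

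For $K\in\mathcal K$ and $d\ge1$, apply Lemma~\ref{lem:partial} with the
bound of Lemma~\ref{lem:rademacher}. This partitions $\mathcal Y_{K,d}$ into
at most $\exp(CL^5d)$ parts. Any statistic that is defined at two vectors in
one part differs on them by at most $2\eta$.

For our potential $x$, put
\[
  d_K:=\begin{cases}
  \lceil\sigma^2Q(x^K)/\eta^2\rceil,&\text{if }\sigma^2Q(x^K)>\eta^2,\\
  0,&\text{otherwise}.\end{cases}
\]
The \emph{code} of $x$ consists of the numbers $d_K$ and, for each $K$ with
$d_K>0$, the part of $\mathcal Y_{K,d_K}$ containing $x^K$. A cell is a set
of potentials with a common code.

Lemma~\ref{lem:transform}(a), applied to each generation, gives
\[
  \sum_Kd_K\le D:=CL\sigma^2/\eta^2.
\]
There are at most $(|\mathcal K|+1)^D$ sequences $(d_K)$, and each has at
most $\exp(CL^5D)$ choices of parts. So there are at most
$\exp(CL^6\sigma^2/\eta^2)$ cells, as required.

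If $x,x'$ lie in one cell and $K\in\mathcal K$, then every statistic $h$
defined at both $x^K$ and $x'^K$ satisfies
\begin{equation}\label{eq:close}
  |h(x^K)-h(x'^K)|\le16\eta.
\end{equation}
For $d_K>0$ this holds by construction. For $d_K=0$ it follows from
\eqref{eq:light} and \eqref{eq:small}.

\subsection{Comparing two potentials in one cell}

It remains to pass from \eqref{eq:close} to the seminorms. The statistics
are integrals of fixed functions of the counts. The following lemma lets us
change the function.

\begin{lemma}[Integrals of monotone functions]\label{lem:monotone}
Let $J$ be a bounded interval, and let $p,q:J\to[s_0,s_1]$ be monotone, not
necessarily in the same direction. Suppose that
$|\int_{J'}(p-q)|\le\Delta$ for every subinterval $J'\subseteq J$. Let
$\Gamma$ be a Lipschitz function on $[s_0,s_1]$ whose derivative has supremum
norm plus total variation at most $B$. Then
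\[
  \Bigl|\int_J\bigl(\Gamma(p)-\Gamma(q)\bigr)\Bigr|\le B\Delta.
\]
\end{lemma}

\begin{proof}
For every $s$, monotonicity gives
$\int_J(p-s)_+=\sup_{J'}\int_{J'}(p-s)$, where the empty interval is allowed.
The same holds for $q$, so these two integrals differ by at most $\Delta$.
Finally, $\Gamma(t)=\Gamma(s_0)+\int(t-s)_+\,d\nu(s)$ for a signed measure
$\nu$ of total variation at most $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix $x,x'$ in one cell, a hyperedge $e\in\mathcal C$, and a profile
$g\le g_e$. Let $z,\zeta$ and $z',\zeta'$ be the counts of $x$ and $x'$. The
\emph{level} of a positive count $\zeta$ is the least level $Z\ge\zeta$, so
that $Z/2<\zeta\le Z$. The count zero has level zero.

The functions $z,z'$ are nonincreasing and right-continuous. Hence $[0,H)$
splits into $O(\log r)$ half-open intervals on each of which the following
are constant: the levels of $\zeta$ and $\zeta'$, and the truth values of
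$z\le r_e/2$ and $z'\le r_e/2$. It suffices to prove, for each such interval
$J$, that
\begin{equation}\label{eq:goal}
  \Bigl|\int_J\bigl(g(\zeta)-g(\zeta')\bigr)\Bigr|\le CL\eta.
\end{equation}
On $J$, both $\zeta$ and $\zeta'$ are monotone. By symmetry, assume that
$\zeta$ has the larger level $Z$. If $Z=0$ there is nothing to prove, so let
$Z>0$ and put $\kappa=\kappa_{e,Z}$.

Let $K=[\alpha,\beta)\in\mathcal K$ be contained in $J$. If $z\le r_e/2$ on
$J$, then at most $Z$ slots of $x$ exceed $\alpha$. Otherwise at most $Z$
slots are below $\beta$. In both cases $x^K$ is $Z$-regular on $e$, and the
same argument applies to $x'^K$. So \eqref{eq:close} holds for $G_{e,Z}$.

Every subinterval $J'\subseteq J$ is a disjoint union of $O(L)$ members of
$\mathcal K$ and a set of measure at most $2\delta_0$. Put
$u=\zeta(r_e-\zeta)/r_e$, and define $u'$ from $\zeta'$ in the same way.
Since $r\delta_0\le\eta$, equation \eqref{eq:integrals} gives
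\begin{equation}\label{eq:u}
  \kappa\Bigl|\int_{J'}(u-u')\Bigr|\le CL\eta
  \qquad\text{for all subintervals }J'\subseteq J.
\end{equation}

\paragraph{Separated levels.}
Suppose that the level of $\zeta'$ is at most $Z/8$. Then $u\ge\zeta/2>Z/4$
and $u'\le Z/8$ on $J$. By \eqref{eq:u},
$|J|g_e(Z)=\kappa Z|J|\le CL\eta$. Both integrands in \eqref{eq:goal} lie in
$[0,g_e(Z)]$, which proves \eqref{eq:goal}.

In the two remaining cases, $\zeta$ and $\zeta'$ lie in $[Z/8,Z]$. On this
range, concavity bounds the derivative $\dot g$ by
\begin{equation}\label{eq:slope}
  0\le\dot g\le\frac{g(Z/8)}{Z/8}\le8\kappa.
\end{equation}

\paragraph{Comparable levels and an uneven split.}
Suppose that $Z\le r_e/4$. The map $\zeta\mapsto\zeta(r_e-\zeta)/r_e$ is
increasing on $[Z/8,Z]$, so we can write $g(\zeta)=\Gamma(u)$. The derivative
of $\Gamma$ is $\dot g(\zeta)/(1-2\zeta/r_e)$. This is the product of a
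monotone function with values in $[0,8\kappa]$ and one with values in
$[1,2]$. Its supremum norm and total variation are thus $O(\kappa)$. Apply
Lemma~\ref{lem:monotone} to $u,u'$, using \eqref{eq:u}.

\paragraph{Comparable levels and an almost even split.}
Suppose that $Z=r_e/2$. Then $z,z'\in[r_e/16,15r_e/16]$ on $J$. So $M_e$ is
defined at $x^K$ and $x'^K$ for every $K\in\mathcal K$ contained in $J$. The
argument for \eqref{eq:u} now gives
\[
  \kappa\Bigl|\int_{J'}(z-z')\Bigr|\le CL\eta
  \qquad\text{for all subintervals }J'\subseteq J.
\]
By \eqref{eq:slope} and the symmetry of $g$, the derivative $\dot g$ is
monotone with values in $[-8\kappa,8\kappa]$ on $[r_e/16,15r_e/16]$. Apply
Lemma~\ref{lem:monotone} to $z,z'$ with $\Gamma=g$.

This proves \eqref{eq:goal} in all cases. Summing over the $O(\log r)$
intervals completes the proof.
\end{proof}

\section{The $n^{3/2}$ Lower Bound for General Splitting Functions}
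\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. We construct the functions on
one line and then place them in a projective plane.

\subsection{Submodular functions that can be raised independently}

We add small bumps to the cut function of a clique.

\begin{lemma}[Functions on one line]\label{lem:line}
Let $k$ be even and sufficiently large, and put $N=\lfloor k/50\rfloor$.
There are symmetric submodular functions
$f_1,\dots,f_N:2^{[k]}\to\R_{\ge0}$ and sets $S_A\subseteq[k]$, indexed by
$A\subseteq[N]$, such that
\[
  f_i(\varnothing)=0,\qquad f_i(\{v\})\le1,\qquad
  f_i(S_A)=\begin{cases}17k/64,&i\in A,\\16k/64,&i\notin A.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\chi_S\in\{-1,1\}^k$ be the sign vector of $S$. Choose sets $S_A$ of
size $k/2$ with $|\langle\chi_{S_A},\chi_{S_B}\rangle|\le k/4$ for $A\ne B$.
This can be done greedily. There are at least $2^k/(k+1)$ sets of size $k/2$,
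and by Hoeffding's inequality each choice excludes at most $2e^{-k/32}2^k$
sets.

Put $\varphi(t)=(|t|-3/4)_+^2$ and
\[
  f_i(S):=\frac{|S|(k-|S|)}k
  +\frac k4\sum_{A\ni i}\varphi\Bigl(\frac{\langle\chi_S,\chi_{S_A}\rangle}k\Bigr).
\]
This function is nonnegative and symmetric. The sum vanishes when
$|S|\le1$. At $S=S_A$ it equals $1/16$ if $i\in A$ and zero otherwise. This
gives the stated values.

For submodularity, fix distinct $u,v\notin S$ and consider the second
difference
\[
  f_i(S\cup\{u,v\})-f_i(S\cup\{u\})-f_i(S\cup\{v\})+f_i(S).
\]
The first term of $f_i$ contributes $-2/k$. If the summand for $A$ is nonzero
on one of the four sets, then $|\langle\chi_S,\chi_{S_A}\rangle|>3k/4-4$. Two
such indices $A\ne B$ would give
$|\langle\chi_{S_A},\chi_{S_B}\rangle|>k/2-8>k/4$. So at most one summand is
involved. The derivative of $\varphi$ is $2$-Lipschitz, and adding one
element changes its argument by $\pm2/k$. That summand therefore contributes
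at most $(k/4)\cdot2\cdot(2/k)^2=2/k$. The second difference is nonpositive,
as required.
\end{proof}

\subsection{Placing the functions in a projective plane}

Two lines share only one point. This keeps the contribution of the other
lines small, and it also lets us cancel that contribution exactly.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q$ be a large odd prime and put $k=q+1$. The projective plane of order
$q$ has $n=k(k-1)+1$ points and equally many lines, each with $k$ points. On
every line, place $N$ parallel hyperedges carrying the functions of
Lemma~\ref{lem:line}.

Let $\widetilde Q$ be the energy of a $(1\pm\eps)$-spectral sparsifier, where
$\eps=1/300$. Fix a line $\ell$, and regard the sets $S_A$ as subsets of
$\ell$. Put
\[
  P(A):=Q(\one_{S_A})+Q(\one_{\ell\setminus S_A}),
\]
and define $\widetilde P(A)$ from $\widetilde Q$ in the same way.

Every other line meets $\ell$ in one point, which belongs to exactly one of
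$S_A$ and $\ell\setminus S_A$. Its contributions to $P(A)$ and
$\widetilde P(A)$ are therefore independent of $A$, and the former is at most
$N$. By the symmetry of the functions on $\ell$,
\[
  P(\varnothing)\le2N\frac{k^2}{16}+Nk(k-1)\le\frac98Nk^2,\qquad
  P(A)-P(\varnothing)=2|A|\frac{17^2-16^2}{64^2}k^2\ge\frac{|A|k^2}{64}.
\]

Let $A$ index the hyperedges on $\ell$ that have weight zero. Every retained
function on $\ell$ has the same value at $S_A$ and $S_\varnothing$, so
$\widetilde P(A)=\widetilde P(\varnothing)$. Then \eqref{eq:sparsifier} gives
$(1-\eps)P(A)\le(1+\eps)P(\varnothing)$, and hence
\[
  |A|\le\frac{144\eps}{1-\eps}N<\frac N2.
\]
Thus every line retains at least $N/2$ hyperedges, for a total of
$nN/2=\Omega(n^{3/2})$. For other values of $n$, use Bertrand's postulate and
add isolated vertices.
\end{proof}

\appendix

\section{Quadratic Forms and Partial Functions}

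This appendix proves the two general lemmas used in Section~\ref{sec:cover}.
Throughout, the $\xi_i$ are independent uniform signs.

The first lemma assumes a bound on the gradients only at the vectors over
which the supremum is taken. No bound on operator norms is needed.

\begin{lemma}[Signed sums of quadratic forms]\label{lem:quadratic}
Let $A_1,\dots,A_k$ be symmetric $n\times n$ matrices, and let
$\rho,\gamma>0$. Suppose that every $w$ in a set $Y\subseteq\R^n$ satisfies
$\|w\|_2\le\rho$ and $\|A_iw\|_2\le\gamma$ for all $i$. Then
\[
  \E\sup_{w\in Y}\Bigl|\sum_i\xi_iw^\top A_iw\Bigr|
  \le2\rho\gamma\sqrt{2k\log(2n)}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=\gamma\sqrt k/\rho$ and $S=\lambda I+\lambda^{-1}\sum_iA_i^2$.
Then $w^\top Sw\le2\rho\gamma\sqrt k$ for $w\in Y$. Let
$B_i=S^{-1/2}A_iS^{-1/2}$. Since $S^{-1}\preceq\lambda^{-1}I$,
\[
  \sum_iB_i^2\preceq S^{-1/2}\Bigl(\lambda^{-1}\sum_iA_i^2\Bigr)S^{-1/2}
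  \preceq I.
\]
For symmetric $n\times n$ matrices, the matrix Khintchine inequality
\cite[Theorem~4.1.1]{Tropp} states that
$\E\|\sum_i\xi_iB_i\|\le(2\log(2n)\,\|\sum_iB_i^2\|)^{1/2}$. The lemma
follows because
$|\sum_i\xi_iw^\top A_iw|\le\|\sum_i\xi_iB_i\|\cdot w^\top Sw$.
\end{proof}

For the second lemma, a class $\mathcal H\subseteq\{0,1,*\}^M$
\emph{shatters} a set of coordinates if its restrictions to that set include
every $0$--$1$ pattern. A \emph{completion} of a vector replaces each $*$ by
$0$ or $1$. We use the following result of Alon, Hanneke, Holzman, and Moran
\cite[Theorem~12]{AHHM}. If $M\ge2$, $d\ge1$, and $\mathcal H$ shatters no
set of size greater than $d$, then some family of at most
$\exp(Cd\log^2M)$ vectors in $\{0,1\}^M$ contains a completion of every
member of $\mathcal H$.

\begin{lemma}[Partitions for partial functions]\label{lem:partial}
Let $h_1,\dots,h_N$ be partial functions on a set $Y$ with values in
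$[0,B\eta]$, where $B\ge1$ is an integer. For $I\subseteq[N]$, let $Y_I$ be
the set on which all $h_i$ with $i\in I$ are defined. Suppose that $D\ge1$
and
\[
  \E\sup_{y\in Y_I}\sum_{i\in I}\xi_ih_i(y)\le\eta\sqrt{D|I|}
  \qquad\text{whenever }Y_I\ne\varnothing.
\]
Then $Y$ has a partition into at most $\exp(CD\log^2(2NB))$ parts such that
$|h_i(y)-h_i(y')|\le2\eta$ whenever $y,y'$ lie in one part and $h_i$ is
defined at both.
\end{lemma}

\begin{proof}
Use the coordinates $(i,s)$ with $i\in[N]$ and
$s\in\{0,\eta,\dots,B\eta\}$. Associate with $y$ the vector whose $(i,s)$
entry is $1$ if $h_i(y)\ge s+\eta$ and $0$ if $h_i(y)\le s$. In all other
cases, including when $h_i(y)$ is undefined, the entry is $*$.

A shattered set cannot contain both $(i,s)$ and $(i,s')$ with $s<s'$, since
the pattern $(0,1)$ does not occur there. So it has the form
$\{(i,s_i):i\in I\}$. For every choice of signs, some $y\in Y_I$ satisfies
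\[
  \xi_i\bigl(h_i(y)-s_i-\eta/2\bigr)\ge\eta/2\qquad\forall i\in I.
\]
Summing over $i$ and averaging over the signs gives
$\eta|I|/2\le\eta\sqrt{D|I|}$, and hence $|I|\le4D$.

Apply the theorem quoted above, choose a completion for each $y$, and
partition $Y$ according to the chosen completion. If
$h_i(y')>h_i(y)+2\eta$, then for $s=\eta\lceil h_i(y)/\eta\rceil$ the entry
$(i,s)$ is $0$ for $y$ and $1$ for $y'$. Thus $y$ and $y'$ lie in different
parts.
\end{proof}

\end{document}
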